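\documentclass[11pt,leqno,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\cF}{{\mathcal{F}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thm1}{Theorem 1}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the $p$-vanishing classes of the symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Navarro asked which elements of $\fS_n$ are zeros of every irreducible character of degree divisible by $p$. Morotti answered this for $p\leq 3$ and conjectured the answer for $p\geq 5$. We prove her conjecture for all $n$ and all $p>400$: these are the elements whose $p$-part lies in a unique Sylow $p$-subgroup. For the finitely many remaining primes we reduce the question to a finite computation.
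\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For partitions $\lambda$ and $\mu$ of $n$, let $\chi^\lambda$ be the irreducible character of $\fS_n$ labelled by $\lambda$ and let $\chi^\lambda(\mu)$ be its value on permutations of cycle type $\mu$. Given a prime $p$, the partitions $\lambda$ with $p\nmid\chi^\lambda(1)$ span a subgraph $\mathbb{Y}_{p'}$ of the Young graph. Its vertices label the characters counted by the McKay conjecture. Ayyer, Prasad and Spallone \cite{APS} showed that $\mathbb{Y}_{2'}$ is a tree, and Giannelli, Law and Martin \cite{GLM} determined, for every $p$, how many downward edges a vertex of $\mathbb{Y}_{p'}$ can have.

Here we determine which columns of the character table are supported entirely on $\mathbb{Y}_{p'}$. An element $g$ of a finite group is called \emph{$p$-vanishing} if $\chi(g)=0$ for every irreducible character $\chi$ of degree divisible by $p$. Equivalently, the indicator function of the class of $g$ is a linear combination of the irreducible characters of degree coprime to $p$. For $g\in\fS_n$ we apply the same word to the cycle type of $g$.

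Navarro asked for a description of the $p$-vanishing elements of $\fS_n$ (see \cite{Mor}). Let $n=\sum_i a_ip^i$ be the $p$-adic expansion of $n$. A partition of $n$ is of \emph{$p$-adic type} if, for every $i\geq 0$, its parts divisible by $p^i$ but not by $p^{i+1}$ add up to $a_ip^i$. Morotti settled the question for the two smallest primes.

\begin{thm1}[Morotti \cite{Mor}]
Every partition of $p$-adic type is $p$-vanishing. Let $p=2$ or $p=3$, and let $b$ be the remainder of $n$ modulo $8$ or $9$ respectively. Then a partition of $n$ is $p$-vanishing if and only if it is the union of a partition of $n-b$ of $p$-adic type and a $p$-vanishing partition of $b$.
\end{thm1}

For $p\geq 5$ she conjectured that every $p$-vanishing partition is of $p$-adic type. Her work gives strong restrictions on the long cycles of a $p$-vanishing element, and leaves the cycles of length less than $a_0$ as the obstacle. To our knowledge the conjecture has remained open since then.

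\medskip

Our main result proves Morotti's conjecture for all but finitely many primes, with no restriction on $n$.

\begin{thmA}
Let $p>400$ be a prime, let $n\in\mathbb{N}$ and let $g\in\fS_n$. The following are equivalent.
\begin{itemize}
\item[(i)] Every irreducible character of $\fS_n$ of degree divisible by $p$ vanishes at $g$.
\item[(ii)] The cycle type of $g$ is of $p$-adic type.
\item[(iii)] The $p$-part of $g$ lies in a unique Sylow $p$-subgroup of $\fS_n$.
\end{itemize}
\end{thmA}

The new implication is that (i) implies (ii). Elements of $p$-power order lying in a unique Sylow $p$-subgroup are called \emph{picky}, and they have been at the centre of recent work around the McKay conjecture (see \cite{MM} and \cite{Mo}). Theorem A characterizes this local property by the zeros in a column of the character table. It also holds for the alternating groups, in the sense of Remark~\ref{rem:appl}.

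We deduce Theorem A from a statement in which no prime appears. Write $C_e(\lambda)$ for the $e$-core of $\lambda$, and $S_e(\mu)$ for the sum of the parts of $\mu$ that are not divisible by $e$. The Murnaghan--Nakayama rule shows that $\chi^\lambda(\mu)=0$ whenever $|C_e(\lambda)|>S_e(\mu)$. In particular, if $S_e(\mu)<e$ then only characters of the largest possible $e$-weight can be non-zero at $\mu$. Our second result is the converse.

\begin{thmB}
Let $e\geq 2$ be an integer and let $\mu$ be a partition of $n$ with $S_e(\mu)\geq e$. Suppose that $e\geq 400$, or that $\mu$ has no part equal to $1$. Then there is a partition $\lambda$ of $n$ such that
$$|C_e(\lambda)|\geq e\quad\text{and}\quad \chi^\lambda(\mu)\neq 0.$$
\end{thmB}

Some hypothesis is needed: the conclusion fails for $(e,\mu)=(2,(1^2))$, $(3,(1^3))$ and $(4,(2,1^2))$. Since every prime has large powers, Theorem B yields a statement of the same shape as Theorem 1 for every $p$.

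\begin{thmC}
Let $p$ be a prime, let $q$ be the least power of $p$ with $q\geq 400$, and let $b$ be the remainder of $n$ modulo $q$. A partition of $n$ is $p$-vanishing if and only if it is the union of a partition of $n-b$ of $p$-adic type and a $p$-vanishing partition of $b$.
\end{thmC}

For permutations without fixed points there are no exceptional primes at all.

\begin{thmD}
Let $p$ be any prime. A permutation without fixed points is $p$-vanishing if and only if its cycle type is of $p$-adic type.
\end{thmD}

We do not prove Morotti's conjecture for the primes $5\leq p<400$. Theorem C reduces it, for each of them, to the groups $\fS_b$ with $b<q$, but we have not carried out that computation.

The proof of Theorem B does not exhibit a single suitable $\lambda$, because short cycles produce cancellations that are hard to control. Instead, in Section~\ref{sec:B} we assume that no such $\lambda$ exists and collect the resulting equations into one linear functional on Laurent series. Each integer that is \emph{not} a part of $\mu$ gives a Laurent polynomial annihilated by this functional, and products of these are annihilated too. If there are enough missing lengths, this forces the short cycles of $\mu$ to have total length less than $e$. In Section~\ref{sec:missing} we show that there are enough, using an exact product formula for the average content distribution along a column of the character table. Our proofs do not use Theorem 1.

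\section{Notation and Preliminaries}\label{sec:2}

We collect here the standard material that we need. Our references are \cite{JK} and \cite{Ols} for the abacus and \cite{MacBook} for symmetric functions. We write $\lambda\vdash n$ when $\lambda$ is a partition of $n$, and $m_k(\lambda)$ for the number of parts of $\lambda$ equal to $k$. To keep the letter $e$ free, the exponential function is always written $\exp$.

\subsection{Combinatorics of partitions}\label{subs:comb}
The \emph{$\beta$-set} of $\lambda$ is $\{\lambda_i-i : i\geq 1\}\subset\mathbb{Z}$. Its elements are \emph{beads} and the other integers are \emph{gaps}. If $j\geq 1$ and $-j$ is a gap, then $\lambda$ has at least $j$ parts.

Fix $e\geq 2$. The residue classes modulo $e$ are the \emph{runners} of the $e$-abacus. Moving a bead from $x$ to a gap at $x-e$ removes a rim $e$-hook from $\lambda$. When no such move remains we have reached the $\beta$-set of the $e$-core $C_e(\lambda)$. The number of moves is the $e$-weight $w_e(\lambda)=(|\lambda|-|C_e(\lambda)|)/e$, which is also the number of hook lengths of $\lambda$ divisible by $e$. The \emph{content} of the node $(i,j)$ is $j-i$. The contents of a rim $e$-hook are $e$ consecutive integers.

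\begin{lem}\label{lem:runner}
Let $\kappa$ be a partition with $|\kappa|<e$, let $Y=\{\kappa_i-i-1 : i\geq 1\}$ and let $x\in\mathbb{Z}\setminus Y$. Let $\lambda$ be the partition with $\beta$-set $Y\cup\{x\}$. If $y\in Y$ and $y\equiv x\pmod e$, then
$$|C_e(\lambda)|\geq |\lambda|-(x-y)+e.$$
\end{lem}
\begin{proof}
As $\kappa$ is an $e$-core, $Y$ is closed under subtracting $e$. So the $e$-core of $\lambda$ is reached by moving the bead $x$ to the least integer $x'\equiv x\pmod e$ outside $Y$. Since $y\in Y$ we have $x'\geq y+e$, and $|C_e(\lambda)|=|\lambda|-(x-x')$.
\end{proof}

\subsection{Characters of $\fS_n$}\label{subs:chars}
Let $\Lambda$ be the ring of symmetric functions with complex coefficients, with its usual bilinear form. We denote the power sums by $u_1,u_2,\ldots$ and put $u_\mu=u_{\mu_1}u_{\mu_2}\cdots$. Then
$$u_\mu=\sum_{\lambda}\chi^\lambda(\mu)s_\lambda\quad\text{and}\quad\langle u_\mu,u_\nu\rangle=\delta_{\mu\nu}z_\mu,$$
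where $s_\lambda$ is the Schur function and $z_\mu$ is the order of the centralizer of a permutation of cycle type $\mu$. By the Murnaghan--Nakayama rule, $u_ks_\lambda$ is a signed sum of the $s_{\lambda'}$ with $\lambda'$ obtained from $\lambda$ by adding a rim $k$-hook.

For a finite sequence of integers $\alpha$, define $s_\alpha$ by the Jacobi--Trudi determinant, and extend $\alpha$ by zeros. If the numbers $\alpha_i-i$ are not distinct then $s_\alpha=0$. Otherwise they form the $\beta$-set of a partition $\lambda$ of $\sum_i\alpha_i$, and $s_\alpha=\pm s_\lambda$. Put
$$E(z)=\exp\Big(-\sum_{k\geq 1}\frac{u_kz^k}{k}\Big).$$

\begin{lem}\label{lem:rows}
Let $\mu\vdash n$, let $m_k=m_k(\mu)$, and let $\rho\vdash d$. Then
\begin{align}
\langle s_{(n-d,\rho)},u_\mu\rangle&=\Big\langle s_\rho,\ E(1)\prod_k(1+u_k)^{m_k}\Big\rangle,\label{eq:one}\\
\sum_{b\in\mathbb{Z}}\langle s_{(n-b-d,b,\rho)},u_\mu\rangle\, t^b&=\Big\langle s_\rho,\ (1-t)E(1)E(t^{-1})\prod_k(1+t^k+u_k)^{m_k}\Big\rangle.\label{eq:two}
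\end{align}
\end{lem}
\begin{proof}
For $f\in\Lambda$ let $f^{+z}$ be obtained by substituting $u_k+z^k$ for each $u_k$. The adjoint form of Bernstein's formula \cite[I.5, Example 29]{MacBook} is
$$\sum_{a\in\mathbb{Z}}\langle s_{(a,\alpha)},f\rangle z^a=\langle s_\alpha,E(z^{-1})f^{+z}\rangle.$$
Taking $f=u_\mu$ and $z=1$ gives \eqref{eq:one}, since only one value of $a$ contributes. Applying the formula a second time, and using $E(1)^{+t}=(1-t)E(1)$, gives \eqref{eq:two}.
\end{proof}

The vertices of $\mathbb{Y}_{p'}$ were described by Macdonald \cite{Mac}. We use his theorem in the following form.

\begin{thm}\label{thm:mac}
Let $p$ be a prime and let $\lambda\vdash n$. Then $p\nmid\chi^\lambda(1)$ if and only if $|C_{p^j}(\lambda)|<p^j$ for all $j\geq 1$.
\end{thm}
\begin{proof}
By the hook length formula, the exponent of $p$ in $\chi^\lambda(1)$ is
$$\sum_{j\geq1}\big(\lfloor n/p^j\rfloor-w_{p^j}(\lambda)\big)=\sum_{j\geq 1}\big\lfloor |C_{p^j}(\lambda)|/p^j\big\rfloor.\qedhere$$
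\end{proof}

\section{Confined partitions and the proofs of Theorems A, C and D}\label{sec:ACD}

In this section we assume Theorem B and derive the other main results from it. Theorem B is proved in Sections~\ref{sec:B} and~\ref{sec:missing}, using nothing from the present section except Definition~\ref{def:conf} and Lemma~\ref{lem:strip}.

\begin{defn}\label{def:conf}
Let $e\geq 2$. A partition $\mu$ of $n$ is \emph{$e$-confined} if $\chi^\lambda(\mu)=0$ for every $\lambda\vdash n$ with $|C_e(\lambda)|\geq e$.
\end{defn}

\begin{lem}\label{lem:strip}
Let $\nu$ be obtained from $\mu$ by deleting some parts divisible by $e$. Then $\mu$ is $e$-confined if and only if $\nu$ is. In particular, if $S_e(\mu)<e$ then $\mu$ is $e$-confined.
\end{lem}
\begin{proof}
Write $\Lambda=\Lambda'\oplus\Lambda''$, where $\Lambda'$ is spanned by the $s_\lambda$ with $|C_e(\lambda)|<e$ and $\Lambda''$ by the other Schur functions. Then $\mu$ is $e$-confined if and only if $u_\mu\in\Lambda'$. If $e$ divides $k$, adding a rim $k$-hook does not change the $e$-core, so multiplication by $u_k$ preserves both summands. It is also injective, and the first assertion follows. The second holds because every partition of size less than $e$ is $e$-confined.
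\end{proof}

\begin{lem}\label{lem:levels}
Let $p$ be a prime and let $\mu\vdash n$.
\begin{itemize}
\item[(i)] $\mu$ is $p$-vanishing if and only if it is $p^j$-confined for all $j\geq 1$.
\item[(ii)] $\mu$ is of $p$-adic type if and only if $S_{p^j}(\mu)<p^j$ for all $j\geq 1$.
\end{itemize}
\end{lem}
\begin{proof}
Part (i) is a restatement of Theorem~\ref{thm:mac}. For (ii), note that $S_{p^j}(\mu)\equiv n\pmod{p^j}$. Hence $S_{p^j}(\mu)<p^j$ if and only if $S_{p^j}(\mu)=\sum_{i<j}a_ip^i$. Now take differences of consecutive terms.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem B and Lemma~\ref{lem:strip}, for $e\geq 400$ a partition $\mu$ is $e$-confined if and only if $S_e(\mu)<e$. Taking $e=p,p^2,\ldots$ and applying Lemma~\ref{lem:levels}, we see that (i) and (ii) are equivalent.

A cycle of $g$ of length $cp^i$, where $p\nmid c$, splits into $c$ cycles of length $p^i$ in the $p$-part of $g$. So (ii) holds if and only if the $p$-part of $g$ has exactly $a_i$ cycles of length $p^i$ for every $i$. For $p\geq 5$, these are precisely the $p$-elements that lie in a unique Sylow $p$-subgroup of $\fS_n$. This result is due to Malle; see \cite[Section 2.3]{MM}.
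\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\mu\vdash n$. Let $\alpha$ consist of the parts of $\mu$ divisible by $q$ and let $\beta$ consist of the others. By Theorem B and Lemma~\ref{lem:strip}, $\mu$ is $p^j$-confined for all $p^j\geq q$ if and only if $S_{p^j}(\mu)<p^j$ for all these $j$. As in Lemma~\ref{lem:levels}, this says that $|\beta|=b$ and that $\alpha$ is a partition of $n-b$ of $p$-adic type. Note also that all parts of any partition of $n-b$ of $p$-adic type are divisible by $q$.

Assume now that $|\beta|=b$. For $p^j<q$, Lemma~\ref{lem:strip} shows that $\mu$ is $p^j$-confined if and only if $\beta$ is. For $p^j\geq q$, the partition $\beta$ is $p^j$-confined because $b<q$. The result follows from Lemma~\ref{lem:levels}(i).
\end{proof}

\begin{proof}[Proof of Theorem D]
If $\mu$ has no part equal to $1$, then Theorem B applies to $\mu$ for every $e=p^j$. We conclude by Lemmas~\ref{lem:strip} and~\ref{lem:levels}.
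\end{proof}

\begin{rem}\label{rem:appl}
For odd $p$, an element $g$ of the alternating group $\fA_n$ is $p$-vanishing in $\fA_n$ if and only if it is $p$-vanishing in $\fS_n$. So our results answer Navarro's question for $\fA_n$ to the same extent.

Indeed, a constituent $\theta$ of $(\chi^\lambda)_{\fA_n}$ has degree $\chi^\lambda(1)$ or $\chi^\lambda(1)/2$, which gives one implication. For the other, $\theta(g)$ equals $\chi^\lambda(g)$ or $\chi^\lambda(g)/2$, unless $\lambda$ is self-conjugate and its diagonal hook lengths are the cycle lengths of $g$. In that case $\chi^\lambda(g)=\pm1$, so it does not arise when $\chi^\lambda(g)=0$ (see \cite[Section 2.5]{JK}).
\end{rem}

\section{The functional $\cF$ and the proof of Theorem B}\label{sec:B}

Suppose that $\mu$ is a counterexample to Theorem B. By Lemma~\ref{lem:strip}, deleting the parts of $\mu$ divisible by $e$ leaves an $e$-confined partition of size $S_e(\mu)\geq e$. We may therefore work in the following setting, and our goal is a contradiction.

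\begin{notation}\label{not:B}
Throughout this section, $\nu$ is an $e$-confined partition of $n\geq e$ with no part divisible by $e$. We write $m_k=m_k(\nu)$, and we assume that $e\geq 400$ or $m_1=0$. We let $r\in\{0,\ldots,e-1\}$ be the remainder of $n$ modulo $e$. A positive integer $a$ is \emph{missing} if $m_a=0$.
\end{notation}

\begin{defn}\label{def:HV}
Let $\tau$ be an indeterminate, and put $T_k=\tau^k+\tau^{-k}$ for $k\geq 0$. For $\ell\geq 0$, let $V_\ell$ be the span of $T_0,T_1,\ldots,T_\ell$. Let $H_\ell$ be the span of all products $T_{a_1}\cdots T_{a_s}$ such that $s\geq 0$, every $a_i$ is missing, and $a_1+\cdots+a_s\leq \ell$.
\end{defn}

The space $V_\ell$ consists of the Laurent polynomials of degree at most $\ell$ that are invariant under $\tau\mapsto\tau^{-1}$, so $H_\ell\subseteq V_\ell$. We shall use the following theorem, whose proof is postponed to Section~\ref{sec:missing}.

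\begin{thm}\label{thm:span}
For every integer $\ell$ with $\frac{e-3}{2}\leq \ell\leq e-2$ we have $H_\ell=V_\ell$.
\end{thm}

\begin{defn}\label{def:F}
Put
$$G(t)=\prod_k(1+t^k)^{m_k}=\sum_{a\geq 0}N_at^a.$$
For a Laurent series $\varphi\in\mathbb{C}((\tau))$, let $\cF(\varphi)$ be the coefficient of $\tau^{r+1}$ in $(1-\tau^2)G(\tau^2)\varphi$.
\end{defn}

Thus $N_a$ is the number of sets of parts of $\nu$ with sum $a$, where equal parts are regarded as distinguishable. For $k\geq 1$ we view $T_k^{-1}=\tau^k/(1+\tau^{2k})$ as a power series in $\tau$. The next proposition translates the vanishing of character values into a property of $\cF$.

\begin{prop}\label{prop:eq}
Let $\varphi\in H_\ell$.
\begin{itemize}
\item[(i)] If $\ell\leq e-2$, then $\cF(\varphi)=0$.
\item[(ii)] If $k$ is a part of $\nu$ and $\ell+k\leq e-2$, then $km_k\,\cF(T_k^{-1}\varphi)=\cF(T_k\varphi)$.
\end{itemize}
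\end{prop}
\begin{proof}
Consider the following formal series in $u_1,u_2,\ldots$:
\begin{align*}
\Psi(t)&=(1-t)E(1)E(t^{-1})\prod_k(1+t^k+u_k)^{m_k},\\
\Phi&=\prod_k\big(1+T_k^{-1}u_k\big)^{m_k}\exp\Big(-\frac{T_ku_k}{k}\Big).
\end{align*}
Let $\Psi_d(t)$ and $\Phi_d$ be their homogeneous components of degree $d$, where $u_k$ has degree $k$. Substituting $\tau^2$ for $t$ and $\tau^ku_k$ for $u_k$ in $\Psi$ gives
$$\tau^d\,\Psi_d(\tau^2)=(1-\tau^2)G(\tau^2)\,\Phi_d.$$
We let $\cF$ act on $\Phi_d$ coefficient by coefficient, and we claim that
\begin{equation}\label{eq:Phi}
\cF(\Phi_d)=0\quad\text{for } 0\leq d\leq e-2.
\end{equation}

This is clear if $r+1-d$ is odd. Otherwise let $b=(r+1-d)/2$, which may be negative. Then $\cF(\Phi_d)$ is the coefficient of $t^b$ in $\Psi_d(t)$, so \eqref{eq:two} gives
$$\cF(\Phi_d)=\sum_{\rho\vdash d}\langle s_{(n-b-d,b,\rho)},u_\nu\rangle\, s_\rho.$$
Fix $\rho\vdash d$ such that $s_{(n-b-d,b,\rho)}\neq 0$, and write this function as $\pm s_\lambda$ with $\lambda\vdash n$. The $\beta$-set of $\lambda$ is $Y\cup\{x\}$, where
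$$x=n-b-d-1,\qquad Y=\{b-2\}\cup\{\rho_i-i-2 : i\geq 1\}.$$
Here $Y=\{\kappa_i-i-1 : i\geq1\}$ for a partition $\kappa$ of $b+d=(r+1+d)/2\leq e-1$. The element $y=b-2$ of $Y$ satisfies $x-y=n-r$, which is divisible by $e$. Lemma~\ref{lem:runner} gives $|C_e(\lambda)|\geq r+e$. Since $\nu$ is $e$-confined, $\chi^\lambda(\nu)=0$. This proves \eqref{eq:Phi}.

Now let $a_1,\ldots,a_s$ be missing and let $k$ be a part of $\nu$. Up to non-zero constant factors, the coefficients of $u_{a_1}\cdots u_{a_s}$ and of $u_ku_{a_1}\cdots u_{a_s}$ in $\Phi$ are
$$T_{a_1}\cdots T_{a_s}\quad\text{and}\quad\big(km_kT_k^{-1}-T_k\big)T_{a_1}\cdots T_{a_s}$$
respectively. Both assertions follow from \eqref{eq:Phi} by linearity.
\end{proof}

We can now control the short cycles.

\begin{prop}\label{prop:short}
There is a set $I$ of parts of $\nu$ with sum $r$ such that every part outside $I$ is greater than $\max\{r,1\}$.
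\end{prop}
\begin{proof}
By Theorem~\ref{thm:span} and Proposition~\ref{prop:eq}(i), $\cF$ vanishes on $V_{e-2}$.

Suppose first that $r=0$. We take $I=\emptyset$ and must show that $m_1=0$. If not, then $e\geq 400$, and Proposition~\ref{prop:eq}(ii) with $\varphi=1$ gives $m_1\cF(T_1^{-1})=\cF(T_1)=0$. But $\cF(T_1^{-1})$ is the coefficient of $\tau$ in $\tau(1-\tau^2)G(\tau^2)/(1+\tau^2)$, which is $1$. This is a contradiction.

Now suppose that $r\geq 1$. For $i\geq 1$ put $U_i=\tau^{i-1}+\tau^{i-3}+\cdots+\tau^{1-i}\in V_{i-1}$, so that
$$(1-\tau^2)U_i=\tau^{1-i}-\tau^{1+i}.$$
If $1\leq i\leq r$ and $i\equiv r\pmod 2$, then $U_i\in V_{e-2}$ and hence $0=\cF(U_i)=N_{(r+i)/2}-N_{(r-i)/2}$. Therefore
\begin{equation}\label{eq:pal}
N_a=N_{r-a}\quad\text{for } 0\leq a\leq r.
\end{equation}
In particular $N_r=N_0=1$. Let $I$ be the unique set of parts with sum $r$.

Consider a part of $\nu$ of size $k\leq r/2$, and let $\ell=e-2-k$. Then $\ell\geq(e-3)/2$ and $\ell\geq r-k-1$, so $U_{r-k}\in V_\ell=H_\ell$ by Theorem~\ref{thm:span}. As $T_kU_{r-k}\in V_{e-2}$, Proposition~\ref{prop:eq}(ii) gives $\cF(T_k^{-1}U_{r-k})=0$. Write $G(t)/(1+t^k)=\sum_aN'_at^a$. Then
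$$(1-\tau^2)G(\tau^2)T_k^{-1}U_{r-k}=\big(\tau^{1-r+2k}-\tau^{1+r}\big)\sum_aN'_a\tau^{2a},$$
so $N'_{r-k}=N'_0=1$. Thus the other parts of $\nu$ contain a set with sum $r-k$. Adding our part to it gives a set with sum $r$, which must be $I$. We have shown that every part of size at most $r/2$ belongs to $I$.

Finally, suppose that a part of size $k$ with $r/2<k\leq r$ lies outside $I$. Since $r-k<r/2$, every set of parts with sum $r-k$ is contained in $I$. Taking complements in $I$, we see that exactly $N_{r-k}$ subsets of $I$ have sum $k$. Our part, taken alone, is one more set with sum $k$. Hence $N_k>N_{r-k}$, contrary to \eqref{eq:pal}.
\end{proof}

It remains to deal with the long cycles. This is the side of the problem already studied in \cite{Mor}; we give a direct argument that suits our setting.

\begin{proof}[Proof of Theorem B]
Let $I$ be as in Proposition~\ref{prop:short} and let $\sigma\vdash r$ be the partition formed by its parts. The parts outside $I$ add up to $n-r$, a positive multiple of $e$. None of them is divisible by $e$, so there are at least two. Let $k$ be the smallest. Then $k>r$, $k\geq 2$ and $n-k\geq k$.

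For $0\leq i\leq k-1$ let $\rho=(k-i,1^i)$, and consider the partition $\lambda=(n-k,\rho)$ of $n$. Put $v=-2-i$ and $x=n-k-1$. The $\beta$-set of $\lambda$ is $Y\cup\{x\}$, where $Y$ is obtained from $\{-2,-3,\ldots\}$ by replacing $v$ with $v+k$. As $i$ varies, $v$ runs over the $k$ consecutive integers $-2,\ldots,-k-1$. We claim that $i$ can be chosen so that $|C_e(\lambda)|\geq e$.

Suppose that $k<e$, and let $y=r-k-1\leq -2$. Since $k\geq 2$, we may choose $v\neq y$. Then $y\in Y$ and $x-y=n-r$, so the claim follows from Lemma~\ref{lem:runner}.

Suppose that $k>e$. Then $v$ can be chosen in any residue class modulo $e$. Choose $v$ congruent to $0$ or $-1$ in such a way that $v\not\equiv x\pmod e$. We also have $v+k\not\equiv v\pmod e$. So the beads of $\lambda$ on the runner of $v$ are the integers in $\{-2,-3,\ldots\}$ congruent to $v$, other than $v$ itself. It follows that $C_e(\lambda)$ has a gap at $-e$ or at $-e-1$. It therefore has at least $e$ parts, and the claim is proved.

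With this choice of $i$ we compute $\chi^\lambda(\nu)$ from \eqref{eq:one}. In degrees at most $k$, the product $\prod_j(1+u_j)^{m_j}$ agrees with $\prod_j(1+u_j)^{m_j(\sigma)}+m_ku_k$. Applying \eqref{eq:one} to $\nu$ and then to $\sigma$, we obtain
$$\chi^\lambda(\nu)=\langle s_{(r-k,\rho)},u_\sigma\rangle+m_k\langle s_\rho,u_k\rangle=\langle s_{(r-k,\rho)},u_\sigma\rangle+(-1)^im_k.$$
If $s_{(r-k,\rho)}$ were non-zero, then $Y\cup\{r-k-1\}$ would be the $\beta$-set of a partition of $r$. Since $r-k-1\equiv x\pmod e$, that partition would have the same $e$-core as $\lambda$, whereas $|C_e(\lambda)|\geq e>r$. Hence $\chi^\lambda(\nu)=\pm m_k\neq 0$. This contradicts the assumption that $\nu$ is $e$-confined.
\end{proof}

\section{The missing cycle lengths}\label{sec:missing}

This section is devoted to Theorem~\ref{thm:span}, and we keep Notation~\ref{not:B}. If $m_1=0$ there is nothing to prove, because $1,T_1,\ldots,T_1^\ell$ span $V_\ell$. So from now on $e\geq 400$.

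The argument has two parts. In the first we show that an $e$-confined partition has few distinct parts of small or moderate size. In the second we show that the missing lengths then generate $V_\ell$.

\subsection{Part I}
For $y\in\mathbb{C}$ with $|y|=1$ and a partition $\lambda$, put $B_\lambda(y)=\sum_{(i,j)\in\lambda}y^{j-i}$. Let
$$L_m(t)=\sum_{i=0}^m\binom{m}{i}\frac{(-t)^i}{i!}$$
be the $m$-th Laguerre polynomial. For fixed $\mu$, the numbers $\chi^\lambda(\mu)^2/z_\mu$ form a probability distribution on the partitions $\lambda$ of $|\mu|$. The next result computes the mean of $B_\lambda(y)$. The operator in its proof is well known: it is the case $q=t$ of Macdonald's operator \cite[VI.3--VI.4]{MacBook}, written as the constant term of a vertex operator.

\begin{prop}\label{prop:mean}
Let $\mu$ be a partition and let $|y|=1$. Then
$$\sum_{\lambda}\frac{\chi^\lambda(\mu)^2}{z_\mu}\Big(1-|1-y|^2B_\lambda(y)\Big)=\prod_kL_{m_k(\mu)}\Big(\frac{|1-y^k|^2}{k}\Big).$$
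\end{prop}
\begin{proof}
For $f\in\Lambda$, let $\tilde f(z)$ be obtained by substituting $u_k+(y^k-1)z^k$ for each $u_k$. Let $Df$ be the constant term in $z$ of
$$\tilde f(z)\exp\Big(\sum_{k\geq1}\frac{(1-y^{-k})u_kz^{-k}}{k}\Big).$$
The operator $D$ preserves degrees. We first show that
\begin{equation}\label{eq:eig}
Ds_\lambda=\big(1-|1-y|^2B_\lambda(y)\big)s_\lambda.
\end{equation}

It suffices to check this in variables $x_1,\ldots,x_N$ with $N\geq|\lambda|$. The exponential is then the expansion at $z=\infty$ of $\prod_j(z-y^{-1}x_j)/(z-x_j)$. So $Df$ is the sum of the residues of
$$\frac{\tilde f(z)}{z}\prod_{j=1}^N\frac{z-y^{-1}x_j}{z-x_j}$$
at $z=0,x_1,\ldots,x_N$. Now $\tilde f(0)=f$, and $\tilde f(x_i)$ is $f$ with $x_i$ replaced by $yx_i$. Writing $\Delta=\prod_{i<j}(x_i-x_j)$, we find
$$Df=y^{-N}\Big(f+(y-1)\Delta^{-1}\sum_{i=1}^N(\Delta f)(x_1,\ldots,yx_i,\ldots,x_N)\Big).$$
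Since $\Delta s_\lambda=\det\big(x_i^{\lambda_j+N-j}\big)$, the function $s_\lambda$ is an eigenvector with eigenvalue
$$y^{-N}+(y-1)\sum_{j=1}^Ny^{\lambda_j-j}.$$
This equals $1$ for the empty partition. Adding a node of content $c$ changes it by $(y-1)^2y^{c-1}=-|1-y|^2y^c$. This proves \eqref{eq:eig}.

By \eqref{eq:eig}, the left-hand side of the proposition is $\langle Du_\mu,u_\mu\rangle/z_\mu$, the coefficient of $u_\mu$ in $Du_\mu$. To obtain this monomial we must, for each $k$, choose the term $(y^k-1)z^k$ from some number $i$ of the $m=m_k(\mu)$ factors $u_k+(y^k-1)z^k$, and then take $u_k^i$ from the exponential. The contribution of $k$ is therefore
$$\sum_{i=0}^m\binom{m}{i}\frac{1}{i!}\Big(\frac{(y^k-1)(1-y^{-k})}{k}\Big)^i=L_m\Big(\frac{|1-y^k|^2}{k}\Big).\qedhere$$
\end{proof}

Since the multiplicities $m_k$ may be arbitrarily large, we need an estimate for $L_m$ that is uniform in $m$.

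\begin{lem}\label{lem:laguerre}
If $m\geq 1$ and $0\leq t\leq \frac1{30}$, then $|L_m(t)|\leq\exp(-0.96\,t)$.
\end{lem}
\begin{proof}
We may assume that $t>0$. Let $J_0$ be the Bessel function of order zero. By \cite[Section 5.4]{Sz},
$$L_m(t)=\exp(t)\int_0^\infty\frac{s^m\exp(-s)}{m!}\,J_0(2\sqrt{st})\,ds.$$
We use two classical facts about $J_0$ (see \cite[Chapter XV]{Wat}). First, $J_0(2\sqrt{x})=\prod_j(1-x/\xi_j)$ with $0<\xi_1<\xi_2<\cdots$ and $\sum_j\xi_j^{-1}=1$. Hence $0\leq J_0(2\sqrt x)\leq\exp(-x)$ for $0\leq x\leq \xi_1$. Second, the successive local maxima of $|J_0|$ decrease, and the first one after the origin is $0.402\ldots$. Therefore
$$|J_0(2\sqrt x)|\leq\psi(x):=\max\{\exp(-x),\tfrac12\}\quad\text{for all }x\geq 0.$$

The density $s^m\exp(-s)/m!$ is that of a sum of $m+1$ independent standard exponential variables, and $\psi$ is non-increasing. So the integral of $\psi(st)$ against it is largest when $m=1$. With $v=(\log 2)/t>20$, we obtain
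$$|L_m(t)|\leq\exp(t)\int_0^\infty s\exp(-s)\psi(st)\,ds\leq\exp(t)\Big(\frac1{(1+t)^2}+\frac{1+v}{2}\exp(-v)\Big).$$
For $v>20$ we have $v(1+v)\exp(-v)<10^{-6}$, so the last term in the bracket is less than $10^{-6}t$. Also $(1+t)^{-2}\leq\exp(-2t+t^2)$. Hence $|L_m(t)|\leq\exp(-t+t^2+10^{-5}t)\leq\exp(-0.96\,t)$.
\end{proof}

Let $\mathcal{K}$ be the set of distinct parts of $\nu$, and for $k\geq1$ put
$$\omega(k)=\frac{e^2}{\pi^2}\cdot\frac{\sin^2(\pi k/e)}{k}.$$

\begin{cor}\label{cor:cost}
We have $\sum_{k\in\mathcal{K}}\omega(k)\leq\frac{11}{10}e$.
\end{cor}
\begin{proof}
Let $\zeta=\exp(2\pi\sqrt{-1}/e)$ and $\delta=4\pi^2/e<0.099$. The nodes of a rim $e$-hook contribute $0$ to $B_\lambda(\zeta)$, so $B_\lambda(\zeta)=B_{C_e(\lambda)}(\zeta)$. As $\nu$ is $e$-confined, it follows that $|B_\lambda(\zeta)|<e$ whenever $\chi^\lambda(\nu)\neq0$. Moreover $|1-\zeta|^2\leq 4\pi^2/e^2$. By Proposition~\ref{prop:mean},
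$$\prod_{k\in\mathcal{K}}|L_{m_k}(t_k)|\geq 1-\delta,\quad\text{where}\quad t_k=\frac{4\sin^2(\pi k/e)}{k}=\frac{\delta}{e}\,\omega(k).$$
Since $\sin^2x\leq x$ for $x\geq0$, we have $t_k\leq4\pi/e<\frac1{30}$. Lemma~\ref{lem:laguerre} now gives
$$0.96\sum_{k\in\mathcal{K}}t_k\leq-\log(1-\delta)\leq1.054\,\delta,$$
and $1.054/0.96<\frac{11}{10}$.
\end{proof}

\subsection{Part II}
We shall use the following lower bounds:
\begin{equation}\label{eq:omega}
\omega(k)\geq\begin{cases}
4k/5&\text{if }\ 1\leq k\leq e/4,\\
e/5&\text{if }\ e/4\leq k\leq e/2,\\
e/7&\text{if }\ e/2\leq k\leq 3e/5.
\end{cases}
\end{equation}
They follow, in order, from $(\sin x/x)^2\geq 8/\pi^2$ on $(0,\pi/4]$, from $\sin^2x\geq2x/\pi$ on $[\pi/4,\pi/2]$ (where $\sin^2$ is concave), and from $\sin^2x\geq\frac9{10}$ on $[\pi/2,3\pi/5]$. Put
$$J=\big\lceil\tfrac53\sqrt e\,\big\rceil\quad\text{and}\quad A=\big\lceil\tfrac83\sqrt e\,\big\rceil.$$
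As $e\geq400$ we have $\sqrt e\leq e/20$, and so
\begin{equation}\label{eq:JA}
J\leq\frac{e}{10},\qquad A\leq\frac e5,\qquad 2A+2J-1\leq\frac{26}{3}\sqrt e+3\leq\frac{e-3}{2}.
\end{equation}

\begin{lem}\label{lem:large}
If $2J\leq d\leq e$, then $d$ is the sum of two missing integers.
\end{lem}
\begin{proof}
For $1\leq i\leq J$ let $b_i=\lfloor d/2\rfloor-J+i$. The sets $\{b_i,d-b_i\}$ are pairwise disjoint, and
$$i\leq b_i\leq d-b_i\leq e/2+J\leq 3e/5.$$
Since $4i/5\leq e/7$, it follows from \eqref{eq:omega} that $\omega\geq4i/5$ on $\{b_i,d-b_i\}$. If each of these sets met $\mathcal{K}$, we would have
$$\sum_{k\in\mathcal{K}}\omega(k)\geq\frac45\cdot\frac{J(J+1)}{2}>\frac{10}{9}e,$$
contrary to Corollary~\ref{cor:cost}.
\end{proof}

\begin{lem}\label{lem:small}
If $1\leq d<2J$, then there is an integer $a$ with $1\leq a\leq A$ such that $a$, $a+d$ and $2a+d$ are all missing.
\end{lem}
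\begin{proof}
Suppose not, and assign to each $a\in\{1,\ldots,A\}$ an element of $\mathcal{K}\cap\{a,a+d,2a+d\}$. By \eqref{eq:JA}, every element $k$ so assigned satisfies $k\leq e/2$.

A given $k$ can only be assigned to $k$, $k-d$ and $(k-d)/2$. So the integers $a$ to which it is assigned have sum at most $\min\{5k/2,3A\}$. By \eqref{eq:omega} and \eqref{eq:JA} this is at most $\frac{25}{8}\omega(k)$: use the first term if $k\leq e/4$ and the second otherwise. Corollary~\ref{cor:cost} then gives
$$\frac{32}{9}e<\frac{A(A+1)}{2}\leq\frac{25}{8}\sum_{k\in\mathcal{K}}\omega(k)\leq\frac{55}{16}e,$$
which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Let $\frac{e-3}{2}\leq\ell\leq e-2$. We show by induction on $d$ that $T_d\in H_\ell$ for $0\leq d\leq\ell$, using the identity $T_aT_b=T_{a+b}+T_{|a-b|}$. The empty product gives $T_0=2\in H_\ell$.

If $1\leq d<2J$, choose $a$ as in Lemma~\ref{lem:small}. Then $2a+d\leq\ell$ by \eqref{eq:JA}, so
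$$T_d=T_aT_{a+d}-T_{2a+d}\in H_\ell.$$
If $2J\leq d\leq\ell$, use Lemma~\ref{lem:large} to write $d=a+b$ with $a$ and $b$ missing. Then $T_d=T_aT_b-T_{|a-b|}$, which lies in $H_\ell$ because $|a-b|<d$.
\end{proof}

This completes the proof of Theorem B, and with it the proofs of Theorems A, C and D.

\end{document}
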